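\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\gAut}{\mathbf{Aut}}
\DeclareMathOperator{\gSL}{\mathbf{SL}}
\DeclareMathOperator{\gSU}{\mathbf{SU}}
\DeclareMathOperator{\gSpin}{\mathbf{Spin}}
\DeclareMathOperator{\gPGO}{\mathbf{PGO}}
\DeclareMathOperator{\gPGU}{\mathbf{PGU}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
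\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Outer automorphisms in types $\sfA$, $\sfD$ and $\sfE_6$]{Outer
automorphisms of algebraic groups\\ of outer type $\sfA$, $\sfD$ and $\sfE_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetry of the Dynkin diagram of an absolutely almost simple algebraic
group lifts to an automorphism only if it fixes the Tits class. Whether this
condition is sufficient has been decided in every type except $^2\sfE_6$. We
prove that in type $^2\sfE_6$ it is sufficient after an extension of degree
$1$ or $3$, and that no extension is needed if the group is isotropic over its
associated quadratic field. In the classical types where the condition is
known to be insufficient, we construct counterexamples in every
characteristic, which survive all extensions of odd degree. In these types,
and also in type $^2\sfE_6$, we construct groups that have outer
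automorphisms, but only of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely almost simple algebraic group over a field $F$,
adjoint or simply connected, with Dynkin diagram $\Delta$ and adjoint group
$\overline G$. Its group scheme of automorphisms is an extension
\[
1\to\overline G\to\gAut(G)\to\gAut(\Delta)\to1,
\]
and an automorphism is \emph{outer} if it acts nontrivially on $\Delta$. The
last map need not be onto on $F$-points. Garibaldi \cite{Gar} observed that a
symmetry which lifts must fix the Tits class $t_G\in H^2(F,C)$, where $C$ is
the center of the simply connected cover, and he proved the converse for
groups of inner type. Garibaldi and Petersson \cite[Conjecture~1.1.2]{GP}
conjectured the converse in general and proved it in type $^3\sfD_4$.

This leaves the types $^2\sfA_n$ ($n\geq2$), $^2\sfD_n$ ($n\geq3$) and
$^2\sfE_6$, in which $\gAut(\Delta)(F)$ has order~$2$. Following
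Qu\'eguiner-Mathieu and Tignol \cite{QT}, we consider three conditions, each
implied by the next:
\begin{description}
\item[(Out~1)] $t_G$ is invariant under $\gAut(\Delta)(F)$;
\item[(Out~2)] $G$ has an outer $F$-automorphism;
\item[(Out~3)] $G$ has an outer $F$-automorphism of order~$2$.
\end{description}
By \cite[Theorem~1.1]{QT}, they are equivalent in type $^2\sfA_n$ for $n$ even
or $n=5$, and no two of them are equivalent in the types
\begin{equation}\label{list}
{}^2\sfA_n\quad(n\text{ odd},\ n\geq3,\ n\neq5),\qquad
{}^2\sfD_n\quad(n\geq3).
\end{equation}
The examples of \cite{QT} all have characteristic different from~$2$. Apart
from type $^2\sfD_n$ with $n$ even, they have characteristic~$0$, and they
contradict the conjecture only when $-1$ is not a square.

Type $^2\sfE_6$ is not treated in \cite{QT}, and Garibaldi and Petersson
explicitly ask in \cite{GP} whether their conjecture holds for it. It is known
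over some special fields \cite{Gar} and for groups given by Tits's
construction, see for instance \cite[Proposition~5.2]{LS}. Our main result
includes this type and holds in every characteristic.

\begin{thm}\label{main.thm}
\begin{enumerate}
\item[(1)] A group of type $^2\sfE_6$ that satisfies (Out~1) satisfies (Out~2)
over an extension of degree $1$ or $3$ of its base field.
\item[(2)] For every field $k$ and every type in \eqref{list}, there is a
group of that type over an extension of $k$ that satisfies (Out~1), but does
not satisfy (Out~2) over any extension of odd degree of its base field.
\item[(3)] For every field $k$, and for $^2\sfE_6$ as well as every type in
\eqref{list}, there is a group of that type over an extension of $k$ that
satisfies (Out~2) and has no outer automorphism of finite order.
\end{enumerate}
\end{thm}

Together with the results quoted above, this settles the conjecture up to
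extensions of odd degree: in that form it fails exactly in the types
\eqref{list}. It also shows that, among the types $^2\sfA_n$, $^2\sfD_n$ and
$^2\sfE_6$, and in any given characteristic, (Out~2) implies (Out~3) only for
$^2\sfA_n$ with $n$ even or $n=5$.

Assertion (1) has the following more precise form.

\begin{thm}\label{E6.thm}
Let $G$ be a group of type $^2\sfE_6$ over $F$ satisfying (Out~1), and let $K$
be the quadratic extension of $F$ over which $G$ has inner type.
\begin{enumerate}
\item[(1)] If $G_K$ is isotropic, then $G$ satisfies (Out~2).
\item[(2)] There is an extension $F'/F$ of degree $1$ or $3$ such that
$G_{KF'}$ is isotropic.
\end{enumerate}
\end{thm}

We do not know whether the cubic extension can be avoided when $G_K$ is
anisotropic, so the conjecture remains open in that case. However,
Theorem~\ref{E6.thm} shows that the nonidentity component of $\gAut(G)$, which
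is a $\overline G$-torsor, has a zero-cycle of degree~$1$. A counterexample of
type $^2\sfE_6$ would therefore give a negative answer to Serre's question
\cite[\S2.4, Question~2]{Se} on torsors with such a zero-cycle.

The examples of type $^2\sfE_6$ rest on the Rost invariant $a(G)$, a
cohomology class of order dividing $12$ whose definition is recalled in
\S\ref{rost.sec}.

\begin{thm}\label{order.thm}
Let $G$ be a group of type $^2\sfE_6$ over $F$ satisfying (Out~1). If $a(G)$
has order $12$, then $G$ has no $F$-automorphism of order $2$, inner or outer.
\end{thm}

In \S\ref{E6.sec} we show that a group as in Theorem~\ref{E6.thm}(1) contains
a subgroup of type $\sfA_1+{}^2\sfA_5$. The descent theorem of \cite{QT} for
algebras of degree~$6$ gives an outer automorphism of the second factor, and
in \S\ref{outE6.sec} we extend it to $G$ by means of the Rost invariant.
Section~\ref{classical.sec}, which is independent of the previous two,
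contains the classical examples. They combine the generic sums of \cite{QT}
with generic torsors under tori.

\subsection*{Notation}
Fields have arbitrary characteristic, and $F_s$ is a separable closure of $F$.
Stabilizers and centralizers are scheme-theoretic, and cohomology of nonsmooth
groups is flat cohomology. We write ${}^zG$ for the twist of $G$ by a cocycle
$z$, and $T^*$ for the character lattice of a torus $T$. For algebras with
involution and quadratic pairs we follow \cite{KMRT}. A simply connected group
and its adjoint group have the same automorphisms, so we use whichever is
more convenient.

\section{Groups of type $\sfE_6$, and associated algebras with involution}
\label{E6.sec}

In this section and the next, $G$ is simply connected of type $^2\sfE_6$ over
$F$, with center $C$ and associated quadratic extension $K$. Over a finite
field $G$ is quasi-split and our assertions are trivial, so we assume $F$ is
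infinite. Simple roots are numbered as in Bourbaki. Thus
$\alpha_2,\dots,\alpha_5$ span a system of type $\sfD_4$, and the highest root
is the fundamental weight $\omega_2$.

Outer automorphisms act on $C$ by inversion. Since $C$ has order $3$,
condition (Out~1) means that $t_G=0$. Equivalently, $G$ is the twist of the
quasi-split group $G_0$ by a cocycle with values in $G_0$.

\subsection{The Rost invariant}\label{rost.sec}

Write $H^3(F)$ for $H^3(F,\mathbb{Q}/\Z(2))$. These groups have restriction
and corestriction maps, and $H^3(F)\to H^3(F((t)))$ is injective. Every simply
connected absolutely almost simple group $H$ has a Rost invariant
$r_H\colon H^1(F,H)\to H^3(F)$, compatible with isomorphisms and scalar
extension; see \cite[Part~2]{GMS}.

Call an $F$-subgroup of $G$ a \emph{root $\gSL_2$} if over $F_s$ it is
generated by two opposite root groups. We use the following facts.
\begin{enumerate}
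\item[(R1)] If $H_1\subset G$ is a root $\gSL_2$, the inclusion has Rost
multiplier $1$, so $r_G$ restricts to $r_{H_1}$
\cite[Part~2, \S\S7 and 9]{GMS}.
\item[(R2)] For a quaternion algebra $Q$, the Rost invariant of $\gSL_1(Q)$
has trivial kernel (\cite[Theorem~12.2]{MS}, and \cite[Th\'eor\`eme~6]{Gi} in
characteristic~$2$).
\item[(R3)] The Rost invariant has order $6$ in type $^1\sfE_6$ and order $12$
in type $^2\sfE_6$, and its value on a generic torsor has the same order
\cite[Part~2, \S\S3 and 16]{GMS}.
\item[(R4)] Let $H$ have trivial Tits class, and let $\eta\in H^1(F,H)$ be
such that ${}^\eta H$ is quasi-split. Then $a(H)=r_H(\eta)$ depends only on
the isomorphism class of $H$ \cite[Lemma~2.1]{GP07}. The compatibility of the
Rost invariant with twisting \cite[Lemme~7]{Gi} gives
\begin{equation}\label{twist.eq}
a({}^zH)=a(H)-r_H(z)\qquad\text{for $z\in H^1(F,H)$.}
\end{equation}
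\end{enumerate}
We also need one consequence of the classification in \cite{Ti}. An isotropic
group of type $^1\sfE_6$ with trivial Tits class is split or has index
$^1\sfE^{28}_{6,2}$, because the remaining index $^1\sfE^{16}_{6,2}$ has a
Tits algebra of index~$3$. Hence:
\begin{enumerate}
\item[(T)] Such a group has a parabolic subgroup whose Levi subgroups have
type $^1\sfD_4$. In particular it is split by an extension of $2$-power
degree.
\end{enumerate}

\subsection{Isotropy over a cubic extension}

\begin{proof}[Proof of Theorem~\ref{E6.thm}(2)]
Let $J$ be the split Albert algebra, with norm $N$, adjoint $\sharp$ and
bilinear trace $T$. The split group of type $\sfE_6$ is the isometry group of
$N$. It acts on $J\times J$, contragrediently with respect to $T$ on the
second factor. Switching the factors normalizes this action, and twisting by
$K/F$ through the switch gives $G_0$; see \cite{GP07}.

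As $t_G=0$, the group $G$ therefore acts on an $F$-form $\mathcal V$ of
$J\times J$, on which the invariant functions $T(x,y)$, $T(x^\sharp,y^\sharp)$
and $N(x)N(y)$ are defined over $F$. Over $K$ we have
$\mathcal V_K=V_1\times V_2$, and the cubic forms $N$ on the two factors and
the maps $\sharp$ between them are defined over $K$.

Choose $(x,y)\in\mathcal V$ such that $N(x)N(y)\neq0$ and $x$, $y^\sharp$ are
linearly independent; these are nonempty open conditions. The polynomial
\[
p(s)=N(x)N(y)s^3+T(x^\sharp,y^\sharp)s^2+T(x,y)s+1\in F[s]
\]
has a root in an extension $F'$ of degree $1$ or $3$. The identities
$y^{\sharp\sharp}=N(y)y$ and $N(y^\sharp)=N(y)^2$ give
\[
N\bigl(sN(y)x+y^\sharp\bigr)=N(y)^2p(s).
\]
So there is a nonzero $v\in V_1\otimes_KKF'$ with $N(v)=0$. Either
$v^\sharp=0$, or $v^\sharp$ is a nonzero vector with zero adjoint. Nonzero
vectors with zero adjoint are highest weight vectors, and the lines they span
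are stabilized by proper parabolic subgroups. Hence $G_{KF'}$ is isotropic.
\end{proof}

\subsection{Subgroups of type $\sfA_1+\sfA_5$}

\begin{prop}\label{A1.prop}
If $t_G=0$ and $G_K$ is isotropic, then $G$ contains a root $\gSL_2$ defined
over $F$.
\end{prop}

\begin{proof}
We start with the classical device of intersecting a parabolic subgroup with
its conjugate. Let $\mathcal P$ be the $F$-variety of parabolic subgroups with
Levi type $\sfD_4$. By (T) it has a $K$-point. Hence $\mathcal P_K$ is
rational, and the $F$-points of $R_{K/F}(\mathcal P_K)$ are dense. The type is
stable under opposition, so pairs of opposite subgroups form a dense open
subset of $\mathcal P\times\mathcal P$. We may thus choose
$P\in\mathcal P(K)$ opposite to its Galois conjugate $P'$. The Levi subgroup
$L=P\cap P'$ is defined over $F$, and its derived group $D$ is simply
connected of type $\sfD_4$.

Over $F_s$, the central torus of $L$ acts on the Lie algebra of the unipotent
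radical of $P$ with weights $a$, $b$, $a+b$, where $a$ and $b$ are the
restrictions of $\alpha_1$ and $\alpha_6$. The Galois group permutes $P$ and
$P'$, so it preserves $\{\pm a,\pm b\}$. Therefore the sum of weight spaces
\[
U=\mathfrak g_a\oplus\mathfrak g_{-a}\oplus\mathfrak g_b\oplus\mathfrak g_{-b}
\subset\operatorname{Lie}(G)\otimes F_s
\]
is a representation of $D$ defined over $F$. The summands $\mathfrak g_a$ and
$\mathfrak g_b$ are the $8$-dimensional minuscule representations attached to
the vertices $3$ and $5$, and these are self-dual. Over $F_s$ we may thus
identify $D$ with $\gSpin(V)$ and $U$ with $V^2\oplus\Sigma^2$, where $V$ is
an $8$-dimensional quadratic space and $\Sigma$ is a half-spin representation.

We compute over $F_s$ the stabilizer of a general point
$(x_1,x_2,y_1,y_2)\in U$. The vectors $x_1$, $x_2$ span a nonsingular plane
$\Pi$, so their stabilizer is $\gSpin(\Pi^\perp)\simeq\gSL(W)$ with
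$\dim W=4$. This is the derived group of a Levi subgroup of $D$, and under it
$\Sigma=W\oplus W^*$. Write $y_i=w_i+w_i^*$. For a general point the
$2\times2$ matrix $\bigl(w_i^*(w_j)\bigr)$ is invertible. Then
\[
W=\langle w_1,w_2\rangle\oplus W_0,\qquad W_0=\ker w_1^*\cap\ker w_2^*,
\]
and the stabilizer of $y_1$, $y_2$ in $\gSL(W)$ is $\gSL(W_0)$. It is
generated by two opposite root groups of $\gSL(W)$, hence of $G$. Since $F$ is
infinite we may take the point to be $F$-rational, and its stabilizer is then
defined over $F$.
\end{proof}

\begin{prop}\label{A5.prop}
Let $H_1\subset G$ be a root $\gSL_2$. Its centralizer $H$ is $\gSU(B,\tau)$
for a central simple $K$-algebra $B$ of degree $6$ with a $K/F$-unitary
involution $\tau$. If $t_G=0$, then $B$ has index at most $2$.
\end{prop}

\begin{proof}
Over $F_s$, choose a maximal torus and simple roots such that $H_1$
corresponds to the highest root $\alpha=\omega_2$. The centralizer of
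$\alpha^\vee(\Gm)$ is the Levi subgroup of type $\sfA_5$ with simple roots
$\alpha_i$, $i\neq2$. Its character group is generated by $\omega_2$, and it
acts on the two root groups of $H_1$ through $\pm\omega_2$. Hence $H$ is the
kernel of $\omega_2$, which is the derived group $\gSL_6$. The center of $H$
contains $C$, and the Galois group acts on the characters of $C$ through
$\Gal(K/F)$, nontrivially. So $H$ has outer type, with associated
extension~$K$.

If $t_G=0$, the $27$-dimensional representation of $G_K$ is defined over $K$.
Of its weights, $15$ take the value $0$ on $\alpha^\vee$, and the others take
the values $\pm1$. The subspace fixed by the center of $H_1$ is thus a
$15$-dimensional representation of $H_K$. It is a form of the second exterior
power of the standard representation, or of its dual. The corresponding Tits
algebra is therefore split, which means that $B^{\otimes2}$ is split
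\cite[\S27.B]{KMRT}. The index of $B$ is then a power of $2$ dividing $6$.
\end{proof}

\section{Outer automorphisms and the Rost invariant: the exceptional case}
\label{outE6.sec}

\subsection{Extension of automorphisms}

Let $H_1$ and $H$ be as in Proposition~\ref{A5.prop}.

\begin{lemma}\label{split.lem}
Over $F_s$, every automorphism of $H$ extends to $G$. The automorphisms of
$G$ that are the identity on $H$ are the maps $\Int(h)$ with $h\in H_1(F_s)$,
and $h$ is determined by $\Int(h)$.
\end{lemma}

\begin{proof}
Keep the notation of the last proof, and let $\overline T$ be the image of the
maximal torus in $\overline G$. The automorphism group of $H_{F_s}$ is
generated by conjugations by $H(F_s)$, by the $F_s$-points of the adjoint
torus of $H$, and by a diagram automorphism. Those of the first kind clearly
extend. Those of the second kind come from $\overline T(F_s)$, because the
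simple roots form a basis of $\overline T{}^*$. Finally, the diagram
automorphism of $G$ defined by a pinning restricts to that of $H$.

Let $\psi$ be an automorphism that is the identity on $H$. It is the identity
on $C$, so $\psi\in\overline G(F_s)$. It centralizes the maximal torus of $H$,
so it lies in the Levi subgroup of $\overline G$ with roots $\pm\alpha$. By
the Bruhat decomposition, $\psi=\Int(h)\,t$ with $h\in H_1(F_s)$ and
$t\in\overline T(F_s)$. Then $t$ centralizes $H$, so $\alpha_i(t)=1$ for
$i\neq2$. As $\alpha^\vee$ is the fundamental coweight dual to $\alpha_2$, the
element $t$ is the image of $\alpha^\vee(\alpha_2(t))\in H_1(F_s)$. Uniqueness
follows from $H_1\cap C=1$.
\end{proof}

\begin{prop}\label{extension.prop}
If $t_G=0$, every $F$-automorphism $\varphi$ of $H$ extends to an
$F$-automorphism of $G$.
\end{prop}

\begin{proof}
Let $\psi$ be an extension of $\varphi$ over $F_s$. For $s\in\Gal(F_s/F)$, the
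conjugate ${}^s\psi$ also extends $\varphi$. By Lemma~\ref{split.lem},
\[
\psi^{-1}\circ{}^s\psi=\Int(z_s)
\]
for a cocycle $z$ with values in $H_1(F_s)$. This equation says that $\psi$ is
an $F$-isomorphism ${}^zG\to G$. Hence $a({}^zG)=a(G)$ by (R4), and
\eqref{twist.eq} gives $r_G(z)=0$. By (R1), $r_{H_1}(z)=0$. Now
$H_1\simeq\gSL_1(Q)$ for some quaternion algebra $Q$, so by (R2) there is
$h\in H_1(F_s)$ with $z_s=h^{-1}\,{}^sh$ for all $s$. The automorphism
$\psi\circ\Int(h)^{-1}$ is Galois-invariant and extends $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E6.thm}(1)]
Propositions~\ref{A1.prop} and \ref{A5.prop} provide $H_1$ and
$H=\gSU(B,\tau)$, with $B$ of degree $6$ and index at most $2$. The descent
theorem \cite[Theorem~1.3]{QT}, valid in every characteristic, says that such
a pair $(B,\tau)$ is the tensor product of an $F$-algebra with involution of
the first kind and of $K$ with its conjugation. Consequently $H$ has an outer
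$F$-automorphism $\varphi$ \cite[Proposition~2.2]{QT}. By
Proposition~\ref{extension.prop} it extends to an $F$-automorphism of $G$.
Since $\varphi$ inverts the center of $H$, the extension inverts $C$, so it is
outer.
\end{proof}

This completes the proof of Theorem~\ref{E6.thm}, and with it that of
Theorem~\ref{main.thm}(1).

\begin{remark}
Suppose $\charac F\neq2,3$ and $t_G=0$. Then $G_K$ is the isometry group of
the norm of an Albert $K$-algebra. Up to sign, the $3$-primary part of
$a(G_K)$ is the Serre--Rost invariant of this algebra, which vanishes exactly
when the algebra is not a division algebra \cite[\S40]{KMRT}. So $G_K$ is
isotropic if and only if $4a(G)=0$. In particular, the conjecture of Garibaldi
and Petersson holds in type $^2\sfE_6$ over every such field with
$H^3(F,\Z/3\Z)=0$.
\end{remark}

\subsection{Examples of groups of type $^2\sfE_6$}

The first half of the next proof is a descent argument of the kind used in
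\cite[\S9.3]{GP} for type $\sfA$. Garibaldi and Petersson note that their
results on outer automorphisms of order~$2$ have analogues in type $^2\sfE_6$.

\begin{proof}[Proof of Theorem~\ref{order.thm}]
Let $\vartheta$ be an $F$-automorphism of $G$ of order $2$. We show that
$a(G)$ does not have order $12$.

Suppose $\vartheta$ is outer. Twisting $G$ by the isomorphism
$\Gal(K/F)\to\langle\vartheta\rangle$ gives a group $G'$ of inner type with
$G'_K\simeq G_K$. Its Tits class is killed by $3$ and vanishes over $K$, so it
is zero. The classes $a(G)$ and $a(G')$ agree over $K$, hence $2a(G)=2a(G')$.
By (R3) we get $6a(G)=6a(G')=0$.

Suppose $\vartheta$ is inner. Let $F'$ be the fixed field of a Sylow
$3$-subgroup of $\Gal(F_s/F)$, replaced by its perfect closure if
$\charac F=2$. Then $F'$ contains $K$, and restriction to $F'$ is injective on
the $3$-primary part of $H^3(F)$. We claim that $G_{F'}$ is isotropic. If
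$\charac F=2$, then $\vartheta$ is a nontrivial unipotent element of
$\overline G(F')$; as $F'$ is perfect, it lies in the unipotent radical of a
parabolic $F'$-subgroup \cite{BoT}. If $\charac F\neq2$, the connected
centralizer of $\vartheta$ has type $\sfA_1+\sfA_5$, or has type $\sfD_5$ and
a central torus of dimension~$1$. The factor of rank $1$ is split over $F'$,
since $F'$ has no quadratic extension. This proves the claim. By (T), the
class $a(G_{F'})$ has $2$-power order, and therefore so does $a(G)$.
\end{proof}

To obtain examples we pass to the function field of the nonidentity component
of $\gAut(G)$, as Barry and Tignol do in type $\sfD$ \cite{BT}.

\begin{example}\label{E6.ex}
Let $k$ be any field, and let $G_0$ be quasi-split of type $^2\sfE_6$ over
$k(t)$. Twisting $G_0$ by a generic $G_0$-torsor gives a group $G$ over some
field $F$. We have $t_G=0$, and $a(G)$ has order $12$ by (R3) and
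\eqref{twist.eq}.

Let $X$ be the nonidentity component of $\gAut(G)$, a smooth geometrically
integral variety. If $X$ has a point over a field $E\supset F$, then $E(X)$
embeds over $E$ in a field of iterated Laurent series, so
$H^3(E)\to H^3(E(X))$ is injective. Now $X$ has a point over $K$ by the inner
case \cite{Gar}, and a point over an extension of degree $1$ or $3$ by
Theorem~\ref{E6.thm}. The kernel of $H^3(F)\to H^3(F(X))$ is thus killed by
$2$ and by $3$, so it is zero.

Therefore $a(G_{F(X)})$ has order $12$. The group $G_{F(X)}$ has type
$^2\sfE_6$, and the generic point of $X$ is an outer automorphism of it. An
outer automorphism of finite order would have even order, which
Theorem~\ref{order.thm} excludes. This proves Theorem~\ref{main.thm}(3) in
type $^2\sfE_6$.
\end{example}

\section{Outer automorphisms and similitudes: the classical case}
\label{classical.sec}

It remains to prove Theorem~\ref{main.thm}(2) and (3) for the types
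\eqref{list}. Since $^2\sfA_3={}^2\sfD_3$, it suffices to treat $^2\sfD_m$ for
$m\geq3$ and $^2\sfA_{2m-1}$ for $m\geq4$. We may assume $k$ is algebraically
closed, so that the roots of unity of any extension of $k$ lie in $k$.

\subsection{Generic sums in arbitrary characteristic}\label{sums.sec}

Our groups will be defined over a rational function field
$\widehat F=F(t_0,\dots,t_m)$, for a suitable $F\supset k$. Give $\widehat F$
the $(t_0,\dots,t_m)$-adic valuation $v$, with value group $\Z^{m+1}$ and
residue field $F$.

Throughout, $E$ denotes an extension of $\widehat F$ of odd degree. One of its
local degrees above $v$ is odd, so we may extend $v$ to $E$ with odd
ramification index and odd residue degree. Then $v(t_0),\dots,v(t_m)$ are
linearly independent in $v(E^\times)/2v(E^\times)$, and the residue field $F'$
of $E$ has odd degree over $F$. We write $\widetilde x$ for the residue
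of~$x$.

Let $D$ be a division $E$-algebra to which $v$ extends, with residue ring
$\widetilde D$, and let $\theta$ be an involution of $D$ preserving $v$. For a
matrix $g$ over $D$, put $g^*=\theta(g)^t$. Let $m\geq3$, and let
\[
h=\diag(a_1,\dots,a_m),\qquad h'=\diag(a'_1,\dots,a'_m),
\]
where the values $\delta_i=v(a_i)=v(a_i')$ are linearly independent in
$v(D^\times)/2v(D^\times)$. The set
\[
\cO=\{x\in M_m(D)\mid 2v(x_{ij})\geq\delta_j-\delta_i\text{ for all $i$, $j$}\}
\]
is a ring. For $i\neq j$ the inequality is necessarily strict, so
\[
\rho\colon\cO\to\widetilde D^m,\qquad
x\mapsto(\widetilde{x_{11}},\dots,\widetilde{x_{mm}})
\]
is a ring homomorphism. The following lemma is a variant of
\cite[Theorem~3.4]{QT} with no hypothesis on the characteristic.

\begin{lemma}\label{sum.lem}
Suppose $g^*hg=ch'$ with $c\in E^\times$. Then for every $i$,
\[
2v(g_{ii})=v(c)\qquad\text{and}\qquad
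v\bigl(\theta(g_{ii})a_ig_{ii}-ca'_i\bigr)>v(ca'_i).
\]
If $v(c)=0$, then $g\in\cO^\times$.
\end{lemma}

\begin{proof}
Fix $j$. In the equation $\sum_i\theta(g_{ij})a_ig_{ij}=ca'_j$, the nonzero
terms on the left have distinct values modulo $2v(D^\times)$. So there is a
unique term of least value, say for $i=\pi(j)$, and
$\delta_{\pi(j)}\equiv v(c)+\delta_j$. If $\pi(j)\neq j$, choose
$l\notin\{j,\pi(j)\}$. Then
$\delta_{\pi(l)}\equiv\delta_l+\delta_j+\delta_{\pi(j)}$, contrary to linear
independence. So $\pi(j)=j$ for all $j$. This gives the displayed relations,
and shows that $g\in\cO$ if $v(c)=0$. The same argument applies to $g^{-1}$,
with $h$ and $h'$ interchanged.
\end{proof}

\subsection{Generic torsors under tori}

Let $M_0/F_0$ be a finite Galois extension with group $\Gamma$, and consider
$F_0$-tori split by $M_0$. Let $S$ be a subtorus of a quasi-trivial torus $P$,
let $F=F_0(P/S)$, and let $\xi\in H^1(F,S)$ be the class of the generic fiber
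of $P\to P/S$. The next lemma belongs to a well-known circle of ideas, see
\cite{CTS}; we include a proof.

\begin{lemma}\label{torsor.lem}
For a homomorphism of tori $\pi\colon S\to T$, we have $\pi_*\xi=0$ if and
only if $\pi^*\colon T^*\to S^*$ factors through a permutation
$\Gamma$-lattice.
\end{lemma}

\begin{proof}
If $\pi$ factors through a quasi-trivial torus, then $\pi_*\xi=0$ by Hilbert's
Theorem~90. Conversely, if $\pi_*\xi=0$, there is an $S$-equivariant rational
map $f\colon P\dashrightarrow T$ over $F_0$. View $P$ as the group of units of
an \'etale algebra, with underlying affine space $\mathbb A$. For
$\chi\in T^*$, the function $\chi\circ f$ on $\mathbb A_{M_0}$ is
semi-invariant of weight $\pi^*\chi$. The prime divisors that occur in these
functions form a finite $\Gamma$-set $\mathcal D$. As $S$ is connected, each
of them is defined by a semi-invariant polynomial. Since the units on
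$\mathbb A$ are constant, $\pi^*$ is the composite of the divisor map
$T^*\to\Z[\mathcal D]$ and the weight map $\Z[\mathcal D]\to S^*$.
\end{proof}

\subsection{Examples of groups of type $^2\sfD_m$}

For a quadratic character $\chi\neq0$ of $\Gal(F_s/F)$, let $F_\chi$ be the
corresponding quadratic extension. For $\mu\in F^\times$, let $(\chi,\mu)$ be
the Brauer class of the quaternion algebra $(F_\chi,\mu)_F$. Characters and
Brauer classes are written additively.

\begin{prop}\label{slot.prop}
For $e=0$ and for $e=1$, there exist a field $F\supset k$, independent
quadratic characters $\chi_1,\chi_2,\chi_3$ and a quaternion division
$F$-algebra $Q$ such that:
\begin{enumerate}
\item[(1)] $Q$ is split by $F_\chi$ for every nonzero
$\chi\in\langle\chi_1,\chi_2,\chi_3\rangle$;
\item[(2)] for $\varepsilon\in\{0,1\}^3$ and $F'/F$ of odd degree, the system
\[
(\chi_i,\mu)=\varepsilon_i[Q]\quad\text{in $\Br(F')$},\qquad i=1,2,3,
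\]
has a solution $\mu\in F'^\times$ if and only if $\varepsilon_1\leq e$ and
$\varepsilon_2=\varepsilon_3=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $F_0\supset k$ with a Galois extension of group $\Gamma=(\Z/2\Z)^3$,
and a basis $\chi_1,\chi_2,\chi_3$ of the characters of $\Gamma$. Let $\chi$
run over the seven nonzero characters. Let $S'$ be the torus of families
$(x_\chi)\in\prod R_{F_{0,\chi}/F_0}(\Gm)$ whose seven norms are equal, and
let $S_0$ be its quotient by the diagonal $\Gm$. Then
\[
S_0^*=\Bigl\{\sum n_\chi y_\chi\Bigm| n_\chi\in\Z,\ \sum n_\chi\text{ even}\Bigr\},
\]
where $\Gamma$ acts on $y_\chi$ by the sign character corresponding to $\chi$.
The character $2y_\chi$ defines the map $x\mapsto x_\chi/\overline{x_\chi}$
from $S_0$ to the norm-one torus $T_\chi$ of $F_{0,\chi}$.

Put $z=\frac12\sum y_\chi$, the sum being over the four characters in
$\chi_1+\langle\chi_2,\chi_3\rangle$. For $\gamma\in\Gamma$, the difference
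$z-\gamma z$ is a sum of $0$, $2$ or $4$ of the $y_\chi$. Hence $S_0^*+\Z z$
is a $\Gamma$-lattice containing $S_0^*$ with index $2$. It defines a torus
$S_1$ with an isogeny $S_1\to S_0$.

Take $F$ and $\xi$ as in Lemma~\ref{torsor.lem}, for $S=S_e$. Let $[Q]$ be the
image of $\xi$ under $H^1(F,S_e)\to H^1(F,S_0)\to\Br(F)$, the second map being
the connecting map for $S'\to S_0$. By functoriality, $[Q]$ is the image of
$\xi$ in $H^1(F,T_\chi)=\Br(F_\chi/F)$ for every $\chi$. So it is the class of
a quaternion algebra $Q$ satisfying~(1).

Let $T$ be the quotient of $T_{\chi_1}\times T_{\chi_2}\times T_{\chi_3}$ by
the diagonal $\boldsymbol\mu_2$. Its characters are the sums $\sum n_ib_i$
with $\sum n_i$ even, where $b_i$ generates $T_{\chi_i}^*$. Define
$\pi\colon S_e\to T$ by $\pi^*(b_i)=2\varepsilon_iy_{\chi_i}$. The map
$H^1(F',\boldsymbol\mu_2)\to H^1(F',T_\chi)$ sends $\mu$ to $(\chi,\mu)$.
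Hence the system in (2) is solvable if and only if $\pi_*\xi$ vanishes over
$F'$. As $H^1(F,T)$ is killed by $8$, this means $\pi_*\xi=0$.

By Lemma~\ref{torsor.lem}, this holds if and only if $\pi^*$ is a sum of
traces
\[
\sum_{\gamma\in\Gamma/\Gamma'}\gamma(\lambda\otimes n),\qquad
\Gamma'\subset\Gamma,\quad\lambda\in\Hom(T^*,\Z)^{\Gamma'},\quad
n=\sum n_\chi y_\chi\in(S_e^*)^{\Gamma'}.
\]
Such a trace is given by $b_i\mapsto c_iy_{\chi_i}$, where
\[
c_i=[\Gamma:\Gamma']\,\lambda(b_i)\,n_{\chi_i}.
\]
The three numbers $\lambda(b_i)$ are all in $\Z$ or all in $\frac12+\Z$.

Suppose $e=0$ or $i\neq1$, so that $n_{\chi_i}\in\Z$. We claim that
$c_i\in4\Z$. This is clear if $\Gamma'=1$. If $\Gamma'\neq1$, some $\chi_l$ is
nontrivial on $\Gamma'$, so $\lambda(b_l)=0$ and hence $\lambda(b_i)\in\Z$.
This settles the case $|\Gamma'|=2$. If $|\Gamma'|\geq4$, then $n$ has at most
one nonzero coordinate. So $n\in S_0^*$ and this coordinate is even; moreover
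$n=0$ if $\Gamma'=\Gamma$. The claim follows, and it forces
$\varepsilon_i=0$.

Conversely, for $\varepsilon=0$ take $\mu=1$. For $e=1$ and
$\varepsilon=(1,0,0)$, the map $\pi^*$ is the trace given by $\Gamma'=1$,
$n=z$ and $\lambda(b_i)=\frac12$ for all $i$. This proves (2). Finally, $Q$ is
not split, for otherwise $\mu=1$ would solve every system.
\end{proof}

With these data, let $m\geq3$ and put $\chi_i=\chi_3$ for $i>3$. Choose
subfields $P_i=F(\ell_i)\simeq F_{\chi_i}$ of $Q$, with
$\ell_i+\overline{\ell_i}=1$, and let $q_i=\ell_i-\overline{\ell_i}$. On
$A=M_m(Q\otimes_F\widehat F)$ define
\[
h=\diag(t_1q_1,\dots,t_mq_m),\qquad\sigma(x)=h^{-1}\overline x^{\,t}h,\qquad
\ell=\diag(\ell_1,\dots,\ell_m).
\]
As $\ell+\sigma(\ell)=1$, the formula $f(s)=\Trd_A(\ell s)$ defines a
quadratic pair $(\sigma,f)$ \cite[(5.7)]{KMRT}. Its similitudes are the
elements $g$ for which $\mu(g)=\sigma(g)g$ is a nonzero scalar and
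$g^{-1}\ell g-\ell$ lies in $\Alt(A,\sigma)=\{x-\sigma(x)\mid x\in A\}$.

Over the function field of the conic of $Q$, the pair is adjoint to an
orthogonal sum of binary forms similar to the norm forms of the $P_i$. Its
discriminant therefore corresponds to $\chi=\chi_1+\dots+\chi_m\neq0$, and
$G=\gPGO^+(A,\sigma,f)$ has type $^2\sfD_m$. By \cite[Proposition~2.5]{QT} and
its proof, $G$ satisfies (Out~1) because $F_\chi$ splits $Q$, and the outer
automorphisms of $G$ are the improper similitudes modulo scalars. By
\cite[(13.38)]{KMRT}, the class $(\chi,\mu(g))$ is $0$ if $g$ is proper and
$[A]$ if $g$ is improper.

\begin{prop}\label{D.prop}
If $e=0$, then $G_E$ has no outer automorphism, for any $E/\widehat F$ of odd
degree. If $e=1$, then $G$ has outer automorphisms, and they all have infinite
order.
\end{prop}

\begin{proof}
The valuation extends to $D=Q_E$, with the same value group and with residue
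ring the division algebra $Q_{F'}$. Let $g$ be an improper similitude over
$E$. By Lemma~\ref{sum.lem} we may scale $g$ so that $v(\mu(g))=0$, and then
$g\in\cO^\times$. Let $\mu$ be the residue of $\mu(g)$, and let
$\rho(g)=(u_1,\dots,u_m)$. The lemma gives
\[
\overline{u_i}q_iu_i=\mu q_i.
\]
The $i$th diagonal entry of an element of $\Alt(A_E,\sigma)$ lies in $Eq_i$.
Applying $\rho$ to $g^{-1}\ell g-\ell$, we see that $u_i$ normalizes $P_iF'$.
There are two cases. If $u_i\in P_iF'$, then $\mu=u_i\overline{u_i}$ and
$(\chi_i,\mu)=0$. Otherwise $u_i$ induces the conjugation of $P_iF'$; then
$\mu=u_i^2$ and $(\chi_i,\mu)=[Q_{F'}]$.

Moreover $(\chi,\mu)\neq0$. Otherwise $(\chi,\mu(g))=[Q_E]$ would vanish over
the Henselization of $E$, by Hensel's lemma, whereas $Q_{F'}$ is a division
algebra. So $\mu$ solves the system of Proposition~\ref{slot.prop}(2) for some
$\varepsilon\neq0$. For $e=0$ this is impossible.

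Let $e=1$ and $E=\widehat F$. Then $\varepsilon=(1,0,0)$, so $u_2\in P_2$ and
$u_3\in P_3$. Suppose some power of $g$ is scalar. For $i=2,3$, the element
$u_i/\overline{u_i}$ is then a root of unity. It lies in $k$ and has norm $1$,
so it is $\pm1$. It is not $1$, because $\mu$ is not a square. Hence
$P_2\simeq F(\sqrt{-\mu})\simeq P_3$, a contradiction.

It remains to exhibit an improper similitude when $e=1$. Let $\mu\in F^\times$
solve the system for $\varepsilon=(1,0,0)$. Choose $u_1\in Q$ that induces the
conjugation of $P_1$ and has square $\mu$, and choose $u_i\in P_i$ of norm
$\mu$ for $i\geq2$. Then $g=\diag(u_1,\dots,u_m)$ satisfies $\sigma(g)g=\mu$
and
\[
g^{-1}\ell g-\ell=\diag(-q_1,0,\dots,0)\in\Alt(A,\sigma).
\]
This similitude is improper, since $(\chi,\mu)=[Q]\neq0$.
\end{proof}

\subsection{Examples of groups of type $^2\sfA_{2m-1}$}

Let $M/F$ be a Galois extension with group
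$\Gamma=\{1,\gamma_1,\gamma_2,\gamma_3\}\simeq(\Z/2\Z)^2$. Let $K_i$ be the
fixed field of $\gamma_i$ and $N_i\colon M^\times\to K_i^\times$ the norm. For
$i=1,2$, call $\beta\in K_i^\times$ \emph{obstructed} if
$\gamma_3(\beta)/\beta\notin N_i(M^\times)$. This property is preserved by
extensions of odd degree.

\begin{lemma}\label{biquad.lem}
There exist such an extension $M/F$ with $F\supset k$, obstructed elements of
$K_1$ and of $K_2$, and an element $w\in M^\times$ such that $N_{M/F}(w)=1$
and
\[
w\notin\zeta\cdot\ker N_1\cdot\ker N_2\qquad
\text{for all $\zeta\in k$ with $\zeta^4=1$.}
\]
\end{lemma}

\begin{proof}
Start with a biquadratic Galois extension of a field $k_0\supset k$, and let
$R$ be its norm-one torus. Extend scalars to $F_0=k_0(x)$, with $x$ an
indeterminate, to get $M_0/F_0$, and then to $F=F_0(R)=k_0(R)(x)$ to get
$M/F$. If $\omega_i$ generates the $i$th quadratic subextension over $k_0$,
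then $x+\omega_i$ is obstructed. Indeed,
$(x+\gamma_3(\omega_i))/(x+\omega_i)$ has a simple pole at $x=-\omega_i$, and
this place of $K_i$ is inert in $M$.

Let $w$ be the generic point of $R$, and consider the map
\[
P=R_{M_0/F_0}(\Gm)^2\to R,\qquad
(z_1,z_2)\mapsto\frac{z_1}{\gamma_1(z_1)}\,\frac{z_2}{\gamma_2(z_2)}.
\]
It is onto on cocharacters, so its kernel $S$ is a torus and $R=P/S$. By
Hilbert's Theorem~90, the image of $P(F)$ is $\ker N_1\cdot\ker N_2$. If $w$
were in this image, Lemma~\ref{torsor.lem} would show that the identity of
$S^*$ factors through a permutation lattice, whence $H^1(\Gamma,S^*)=0$. But
$P^*$ is free and $R^*=\Z[\Gamma]/\Z$, so
\[
H^1(\Gamma,S^*)=H^2(\Gamma,R^*)=H^3(\Gamma,\Z)=\Z/2\Z.
\]
This proves the assertion for $\zeta=1$. The general case follows, because
translation by $\zeta^{-1}\in R(F_0)$ induces an $F_0$-automorphism of $F$
carrying $w$ to $\zeta^{-1}w$.
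\end{proof}

Take $M/F$ and $w$ as in the lemma. Consider the quaternion algebra over
$K_3\widehat F$
\[
Q=M\widehat F\oplus M\widehat F\,j,\qquad j^2=t_0,\qquad
jy=\gamma_3(y)j\quad(y\in M).
\]
It has a unitary involution $\theta$ and a semilinear automorphism $\iota$ of
order $2$, which commute. Both fix $j$ and $\widehat F$, and on $M$ they are
given by $\theta=\gamma_1$ and $\iota=\gamma_2$. For $m\geq4$,
$\beta_1\in K_1^\times$ and $\beta_2\in K_2^\times$, the matrix
\[
h=\diag(t_1,\ t_2\beta_1,\ t_3j,\ t_4\beta_2j,\ t_5,\dots,t_m)
\]
is hermitian with respect to $\theta$. Let $\tau(y)=h^{-1}y^*h$ on
$B=M_m(Q)$, and let $G=\gPGU(B,\tau)$.

The group $G$ has type $^2\sfA_{2m-1}$. By \cite[Proposition~2.1]{QT} and its
proof, it satisfies (Out~1) because $B$ has exponent at most $2$, and its
outer automorphisms are the semilinear automorphisms of $(B,\tau)$. By the
Skolem--Noether theorem, these are the maps $\Int(g)\circ\iota$ such that
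\begin{equation}\label{sim.eq}
g^*hg=c\,\iota(h)
\end{equation}
for some nonzero $c$ in the base field.

\begin{prop}\label{A.prop}
Assume $\beta_2$ is obstructed.
\begin{enumerate}
\item[(1)] If $\beta_1$ is obstructed, then $G_E$ has no outer automorphism,
for any $E/\widehat F$ of odd degree.
\item[(2)] If $\gamma_3(\beta_1)/\beta_1=N_1(w)$, then $G$ has outer
automorphisms, and they all have infinite order.
\end{enumerate}
\end{prop}

An element $\beta_1$ as in (2) exists by Hilbert's Theorem~90, since
$N_{M/F}(w)=1$.

\begin{proof}
The extension $ME/E$ is unramified, and $v(t_0)\notin2v(E^\times)$. So $v$
extends to $D=Q\otimes_{\widehat F}E$ by
\[
v(y+y'j)=\min\bigl(v(y),\,v(y')+\tfrac12v(t_0)\bigr),
\]
with residue field $MF'$. This valuation is preserved by $\theta$ and $\iota$,
and $2v(D^\times)=2v(E^\times)+\Z v(t_0)$. The values of the diagonal entries
of $h$ are linearly independent modulo this group, so Lemma~\ref{sum.lem}
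applies to any solution of \eqref{sim.eq} over $E$. After scaling $g$ we may
assume that $v(c)=v(t_0)$ or $v(c)=0$.

Suppose $v(c)=v(t_0)$. Let $u_i$ be the residue of the unit $g_{ii}j^{-1}$,
and let $c_0$ be the residue of $c/t_0$. For $i=3$ and $4$, the lemma gives
\[
N_2(u_3)=c_0,\qquad N_2(u_4)\,\gamma_3(\beta_2)=c_0\beta_2.
\]
So $\gamma_3(\beta_2)/\beta_2=N_2(u_3/u_4)$, which is impossible as $\beta_2$
is obstructed.

Hence $v(c)=0$ and $g\in\cO^\times$. Let $\rho(g)=(u_1,\dots,u_m)$. For $i=1$
and $2$, the lemma gives $N_1(u_1)=\widetilde c$ and
$N_1(u_2)\beta_1=\widetilde c\,\gamma_3(\beta_1)$. With $u=u_2/u_1$ we get
\begin{equation}\label{u.eq}
N_1(u)=\gamma_3(\beta_1)/\beta_1.
\end{equation}
This proves (1).

In case (2), the matrix $\diag(1,w,1,\dots,1)$ satisfies \eqref{sim.eq} with
$c=1$, so $G$ has an outer automorphism. Suppose some outer automorphism
$\Int(g)\circ\iota$ over $E=\widehat F$ has finite order, and normalize $g$ as
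above. The square of this automorphism is $\Int(g\,\iota(g))$, and
\[
\rho\bigl(g\,\iota(g)\bigr)=\bigl(N_2(u_1),\dots,N_2(u_m)\bigr).
\]
As some power of $g\,\iota(g)$ is scalar, $N_2(u)$ is a root of unity. So
$N_2(u)=\zeta^2$ for some $\zeta\in k$, and $\zeta^4=N_{M/F}(u)=1$ by
\eqref{u.eq}. Then $u/\zeta\in\ker N_2$, while $w/u\in\ker N_1$ by
\eqref{u.eq}. This contradicts the choice of $w$.
\end{proof}

Propositions~\ref{D.prop} and \ref{A.prop}, together with
Example~\ref{E6.ex}, prove assertions (2) and (3) of Theorem~\ref{main.thm}.

\end{document}
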